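\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title[Sharp asymptotics for fragmentation with size diffusion]{The Fragmentation Equation with Size Diffusion: Sharp Asymptotics of Stationary Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exact equivalent for large sizes is derived for stationary solutions to the fragmentation equation with size diffusion. It is of Liouville--Green type, with a decay rate solving a scalar equation that couples the two fragmentation coefficients. It holds for every self-similar daughter distribution function and for overall fragmentation rates ranging from constants to iterated exponentials, and it extends to daughter distributions which are not self-similar. For power law rates the multiplicative constant is computed. For small sizes, the order of vanishing is found for every self-similar daughter distribution function, and the previously known equivalent is shown to hold exactly when its profile is regularly varying.
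\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

A model in which particles change their size by diffusion and break into smaller pieces was introduced in \cite{FJMOS} to describe ice crystals. Its equilibrium size distributions $f$ solve
\begin{equation}\label{SFD}
-f''(x)+a(x)f(x)=\int_x^\infty a(y)b(x,y)f(y)\dd y\,,\quad x>0\,,\qquad f(0)=0\,.
\end{equation}
The overall fragmentation rate $a$ and the daughter distribution function $b$ are nonnegative and measurable, and we always assume
\begin{equation}\label{A1}
\begin{gathered}
a\in L_{\infty,loc}([0,\infty))\,,\qquad a>0\ \text{ a.e.},\qquad \liminf_{x\to\infty}a(x)>0\,,\\
\int_0^y xb(x,y)\dd x=y\,,\qquad y>0\,.
\end{gathered}
\end{equation}
Set $M_m(f):=\int_0^\infty x^mf(x)\dd x$. By a \emph{stationary solution} we mean a nonnegative function $f\in C([0,\infty))\cap W^2_{1,loc}(0,\infty)$ which solves \eqref{SFD} a.e.\ and satisfies $M_1(f)=1$ and $M_1(af)<\infty$. Such a solution exists when $b$ is positive and $\sup_y y^{-2}\int_0^yx^2b(x,y)\dd x<1$, see \cite{LW1}, \cite[Proposition~2.1]{LW2}, and the earlier work \cite{Lau}. Our results apply to every stationary solution and do not require $b$ to be positive.

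The shape of $f$ was studied by Lauren\c{c}ot and Walker \cite{LW2}. Their main theorem concerns power law rates,
\begin{equation}\label{PL}
a(x)=\fa x^\gamma\,,\qquad \fa>0\,,\quad \gamma\ge0\,,\quad \alpha:=\frac{\gamma+2}{2}\,,
\end{equation}
and self-similar daughter distribution functions,
\begin{equation}\label{SS}
b(x,y)=\frac1y\,h\Big(\frac xy\Big)\,,\quad 0<x<y\,,\qquad h\ge0\,,\qquad \int_0^1zh(z)\dd z=1\,.
\end{equation}
To describe it, we associate with $h$ the functions
\[
k(m):=\int_0^1z^{m+1}h(z)\dd z\,,\qquad H(z):=\int_0^zyh(y)\dd y\,,\qquad G(z):=z\int_z^1\frac{H(y)}{y^2}\dd y
\]
for $m\ge0$ and $z\in(0,1]$. If $k(m-1)\le\chi/m$ for large $m$, then \cite[Theorem~1.2]{LW2} gives
\begin{equation}\label{LW}
f(1)\,x^{-\gamma/4}e^{-\sqrt\fa x^\alpha/\alpha}\le f(x)\le\kappa_\mu\, x^{1+\alpha+\mu}e^{-\sqrt\fa x^\alpha/\alpha}\,,\qquad x\ge1\,,
\end{equation}
for each $\mu>(\alpha+\chi-1)/2$. It also shows that $f/G$ has a positive limit at zero if $h$ is integrable, or if $H$ is regularly varying and obeys an additional pointwise bound. The factor in front of the exponential is identified in \cite{LW2} only for the kernels $h(z)=(\nu+2)z^\nu$, $\nu\in(-2,0]$. For these, $f$ is given by a Bessel function and
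\begin{equation}\label{Bessel}
f(x)\sim C\,x^{(\nu+2)/2-\gamma/4}e^{-\sqrt\fa x^\alpha/\alpha}\quad\text{as }x\to\infty\,.
\end{equation}

We determine this factor for every $h$, without any decay assumption on $k$. We also replace \eqref{PL} by the requirement that $a$ be $C^1$ near infinity with
\begin{equation}\label{A2}
\lim_{x\to\infty}\frac{a'(x)}{a(x)^{3/2}}=0\,,\qquad \int^\infty\frac{a'(x)^2}{a(x)^{5/2}}\dd x<\infty\,,\qquad \liminf_{x\to\infty}\frac{xa'(x)}{a(x)}>-2\,.
\end{equation}
All power laws \eqref{PL} satisfy \eqref{A2}, and so do $x^\gamma\ln(2+x)$, $\exp(x^\theta)$ with $\theta>0$, and $\exp(e^x)$.

\begin{theorem}\label{Thm1}
Assume \eqref{A1} and \eqref{SS}, and let $f$ be a stationary solution.
\begin{itemize}
\item[(a)] \textbf{Large size behavior:} Assume also \eqref{A2}. Let $p(x)$ be the unique positive root of
\begin{equation}\label{DR}
p^2=a(x)\big(1-k(xp)\big)\,,
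\end{equation}
with $p(x):=0$ if $a(x)=0$. Then there is $C_\infty\in(0,\infty)$ such that
\begin{equation}\label{main}
f(x)\sim C_\infty\,a(x)^{-1/4}\exp\Big(-\int_0^xp(y)\dd y\Big)\quad\text{as }x\to\infty\,.
\end{equation}
For power laws \eqref{PL}, the constant $C_\infty$ is given by \eqref{Cinf} below.
\item[(b)] \textbf{Small size behavior:} With no further assumption,
\begin{equation}\label{two}
\begin{split}
0<\int_0^\infty\min\{1,y\}a(y)f(y)\dd y&\le\liminf_{z\to0}\frac{f(z)}{G(z)}\\
&\le\limsup_{z\to0}\frac{f(z)}{G(z)}\le\int_0^\infty\max\{1,y\}a(y)f(y)\dd y<\infty\,.
\end{split}
\end{equation}
The ratio $f/G$ has a limit at zero if and only if $G$ is regularly varying at zero, that is, $G(tz)\sim t^\rho G(z)$ as $z\to0$ for some $\rho\in\mathbb R$ and all $t>0$. In that case $\rho\in[0,1]$ and
\[
f(z)\sim M_{1-\rho}(af)\,G(z)\quad\text{as }z\to0\,.
\]
\end{itemize}
\end{theorem}

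Formula \eqref{main} shows that the daughter distribution acts on the tail through its behavior near $z=1$, and that this effect need not be algebraic. For instance, for power law rates and the binary kernel $h(z)=2/(\pi\sqrt{z(1-z)})$,
\begin{equation}\label{arcsine}
f(x)\sim C\,x^{1/\pi-\gamma/4}\exp\Big(-\frac{\sqrt\fa}{\alpha}x^\alpha+\frac{2\fa^{1/4}}{\alpha\sqrt\pi}x^{\alpha/2}\Big)\,,
\end{equation}
so that no upper bound of the form \eqref{LW} holds.

Self-similarity is not needed when $k$ decays fast enough. For a general $b$ put
\[
k(y,m):=\int_0^y\Big(\frac xy\Big)^{m+1}b(x,y)\dd x\,,\qquad \omega(m):=\sup_{y\ge1}k(y,m)\,,\qquad m\ge0\,.
\]

\begin{theorem}\label{Thm2}
Assume \eqref{A1}, \eqref{A2}, and $\omega\in L_2(0,\infty)$, and let $f$ be a stationary solution. Then there is $C\in(0,\infty)$ such that, as $x\to\infty$,
\[
f(x)\sim C\,a(x)^{-1/4}\exp\Big(-\int_1^x\sqrt{a(y)}\,\Big[1-\frac12k\big(y,y\sqrt{a(y)}\big)\Big]\dd y\Big)\,.
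\]
In particular, if $\omega(m)\le\chi/m$ for large $m$, then $a(x)^{1/4}f(x)\exp\big(\int_1^x\sqrt a\big)$ is bounded below by a positive constant and above by a multiple of $x^{\chi/2}$ for large $x$.
\end{theorem}

This covers all the coefficients in \cite[Proposition~4.1]{LW2}, which is the version of \eqref{LW} for general $b$. It lowers the exponent $1+\alpha+\mu$ in \eqref{LW} to $\chi/2-\gamma/4$, and this value is attained by \eqref{Bessel}. Theorems~\ref{Thm1}~(a) and~\ref{Thm2} both follow from Theorem~\ref{Thm41}, in which neither $a$ nor $b$ has to be continuous. Kernels for which $\omega$ does not tend to zero are outside the scope of these results.

Besides \cite{LW2}, two lines of work are close to ours. For the growth-fragmentation equation, which is of first order, Balagu\'e, Ca\~nizo, and Gabriel \cite{BCG} found the tail of the profile for self-similar kernels with a power expansion at $z=1$ and asymptotically homogeneous rates. Like them, we test the equation against exponentially growing weights. Next, under \eqref{PL} and \eqref{SS} the moments of $f$ obey a recursion similar to that for exponential functionals of compound Poisson processes. The tails of these functionals were determined by Maulik and Zwart \cite{MZ} in special cases, and for large classes of subordinators by Haas \cite{Haas} and by Minchev and Savov \cite{MS}. An implicitly defined rate analogous to \eqref{DR} appears in \cite{Haas}, and an explicit constant in \cite{MS}. The power law case of Theorem~\ref{Thm1}~(a) can presumably also be reached from their results. Those results concern a scale invariant equation, however, and this structure is lost for the other rates in \eqref{A2} and for the kernels in Theorem~\ref{Thm2}. We use instead a nonlocal Wronskian, together with the $L_2$ approach to Liouville--Green asymptotics which goes back to Hartman and Wintner \cite{HW}. Finally, the necessity part of Theorem~\ref{Thm1}~(b) is a Mercerian statement of the type proved by Drasin and Shea \cite{DS}, see also \cite[Chapter~5]{BGT}. We derive it from Deny's theorem \cite{Deny}.

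The Wronskian is introduced in Section~\ref{Sec2}. Section~\ref{Sec3} contains the proof of Theorem~\ref{Thm1}~(b), and Section~\ref{Sec4} those of \eqref{main} and Theorem~\ref{Thm2}. In Section~\ref{Sec5} we compute $C_\infty$ for power law rates and work out examples.

\section{Preliminary Results}\label{Sec2}

\textbf{General assumption:} From now on \eqref{A1} holds and $f$ is a stationary solution. The letter $C$ denotes positive constants which may change from line to line.

\medskip

By \eqref{A1}, $\pi_y(\mathrm dx):=y^{-1}xb(x,y)\dd x$ is a probability measure on $(0,y)$, and $k(y,m)=\int(x/y)^m\pi_y(\mathrm dx)$. Given $z_0>0$, a measurable function $w$ on $(0,\infty)$ is called a \emph{test function on} $[z_0,\infty)$ if it is bounded on $(0,z_0)$ and its restriction to $[z_0,\infty)$ is $C^1$ with a locally absolutely continuous derivative. For such $w$ and $z\ge z_0$ we set
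\begin{align*}
\cA w(z)&:=w''(z)+\frac2zw'(z)+a(z)\int_0^z[w(x)-w(z)]\,\pi_z(\mathrm dx)\,,\\
N_w(z)&:=\int_z^\infty ya(y)f(y)\int_0^zw(x)\,\pi_y(\mathrm dx)\dd y\,,\\
J_w(z)&:=zf(z)w'(z)+\big(f(z)-zf'(z)\big)w(z)-N_w(z)\,.
\end{align*}
The function $J_w$ plays the role of a Wronskian. Part (ii) of the next lemma is contained in \cite[Section~2]{LW2} for positive $b$.

\begin{lemma}\label{Lem21}
\begin{itemize}
\item[(i)] If $w$ is a test function on $[z_0,\infty)$, then $J_w$ is locally absolutely continuous there and $J_w'(z)=zf(z)\cA w(z)$ a.e.
\item[(ii)] The function $f$ is positive on $(0,\infty)$, $f(z)/z$ is non-increasing, $f(z)$ and $zf'(z)$ tend to zero as $z\to\infty$, and
\begin{equation}\label{flux}
f(z)-zf'(z)=\int_z^\infty ya(y)f(y)\,\pi_y\big((0,z)\big)\dd y\,,\qquad z>0\,.
\end{equation}
\item[(iii)] For $w$ as in (i) and $z\ge z_0$,
\begin{equation}\label{Jpos}
J_w(z)=zf(z)w'(z)+\int_z^\infty ya(y)f(y)\int_0^z[w(z)-w(x)]\,\pi_y(\mathrm dx)\dd y\,.
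\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) The quantity $N_w(z)$ is the integral of $xw(x)a(y)b(x,y)f(y)$ over $\{x<z<y\}$. For $z_1<z_2$ and a.e.\ pair $x<y$,
\[
\mathbf 1_{\{x<z_2<y\}}-\mathbf 1_{\{x<z_1<y\}}=\mathbf 1_{\{z_1<x<z_2\}}-\mathbf 1_{\{z_1<y<z_2\}}\,.
\]
Since $w$ is bounded on $(0,z_2)$ and $M_1(af)<\infty$, Fubini's theorem and \eqref{SFD} show that $N_w$ is locally absolutely continuous with
\[
N_w'=zw\,(af-f'')-zaf\int_0^zw(x)\,\pi_z(\mathrm dx)\,.
\]
The other terms of $J_w$ have derivative $zfw''+2fw'-zf''w$, and (i) follows.

(ii) Taking $w\equiv1$, we see that $f-zf'-N_1$ is a constant $J$. As $N_1(z)\to0$ at infinity, $z^2(f/z)'\to-J$. Hence $f(z)=\ell z+J+o(1)$ for some $\ell\in\mathbb R$, and $M_1(f)<\infty$ forces $\ell=J=0$. This gives \eqref{flux}, the two limits, and the monotonicity. If $f$ were not positive, there would be $z_*>0$ with $f>0$ on $(0,z_*)$ and $f=0$ on $[z_*,\infty)$. By \eqref{flux} and the monotonicity,
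\[
0\le-\Big(\ln\frac{f(z)}z\Big)'\le\frac1{z^2}\int_z^{z_*}y^2a(y)\dd y\,,\qquad z<z_*\,,
\]
which is incompatible with $f(z_*)=0$.

(iii) Insert \eqref{flux} in the definition of $J_w$.
\end{proof}

We next quantify how much mass $b$ puts near the diagonal. Let
\[
\psi(v):=\frac v{(1+v)^2}\,,\qquad \beta(m):=\sup_{y\ge1}\int_0^y\psi\Big(m\ln\frac yx\Big)\pi_y(\mathrm dx)\,,\qquad m>0\,.
\]
Since $\psi(v)/v$ is decreasing,
\begin{equation}\label{betamon}
\beta(m_2)\le\frac{m_2}{m_1}\,\beta(m_1)\,,\qquad 0<m_1\le m_2\,.
\end{equation}
Our hypothesis on $b$ in Section~\ref{Sec4} is the Dini condition
\begin{equation}\label{Dini}
\int_1^\infty\frac{\beta(m)}m\dd m<\infty\,.
\end{equation}

\begin{lemma}\label{Lem22}
\begin{itemize}
\item[(i)] If \eqref{Dini} holds, then $\omega(m)\to0$ as $m\to\infty$.
\item[(ii)] If $b(x,y)\le y^{-1}\bar h(x/y)$ with $\int_0^1z\bar h(z)\dd z<\infty$, then \eqref{Dini} holds. In particular, it holds for every self-similar $b$.
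\item[(iii)] If $\omega\in L_2(0,\infty)$, then $\beta\in L_2(0,\infty)$ and \eqref{Dini} holds.
\end{itemize}
\end{lemma}

\begin{proof}
For $u>0$ we have $\int_m^\infty\psi(nu)\dd n/n=1/(1+mu)\ge e^{-mu}$. Taking $u=\ln(y/x)$ and integrating against $\pi_y$ gives $\omega(m)\le\int_m^\infty\beta(n)\dd n/n$, which proves (i). In case (ii), $\beta(m)\le\int_0^1\psi(m|\ln z|)z\bar h(z)\dd z$, so that $\int_0^\infty\beta(m)\dd m/m\le\int_0^1z\bar h(z)\dd z$. Finally, $\psi(v)\le1/(1+v)=\int_0^\infty e^{-t}e^{-tv}\dd t$ implies $\beta(m)\le\int_0^\infty e^{-t}\omega(tm)\dd t$. Minkowski's inequality yields $\|\beta\|_{L_2}\le\sqrt\pi\|\omega\|_{L_2}$, and \eqref{Dini} follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Small Size Behavior}\label{Sec3}

In this section $b$ satisfies \eqref{SS}. We extend $G$ by zero to $(1,\infty)$ and write
\[
G_z(t):=\frac{G(tz)}{G(z)}\,,\qquad z\in(0,1)\,,\quad t>0\,.
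\]
This is well defined, since $H(1)=1$ implies $G>0$ on $(0,1)$.

\subsection{Small Size Behavior: Order of Vanishing}

The starting point is a convolution form of \eqref{flux}, equivalent to the case $\theta=0$ of \cite[Lemma~2.4]{LW2}. The new observation is that the concavity of $G$ provides the domination which is assumed in \cite{LW2}.

\begin{proposition}\label{Prop31}
The bounds \eqref{two} hold. If $G$ is regularly varying at zero with index $\rho$, then $\rho\in[0,1]$ and $f(z)\sim M_{1-\rho}(af)G(z)$ as $z\to0$.
\end{proposition}

\begin{proof}
Here $\pi_y((0,z))=H(z/y)$ for $z<y$. Dividing \eqref{flux} by $z^2$ and integrating over $(z,\infty)$, we obtain from Tonelli's theorem that
\begin{equation}\label{conv}
f(z)=\int_0^\infty ya(y)f(y)\,G\Big(\frac zy\Big)\dd y\,,\qquad z>0\,.
\end{equation}
By definition $G(z)/z$ is non-increasing. Moreover, $G''=-h$ on $(0,1)$ and $G(1)=0$, so that $G$ is concave on $(0,1]$ and $G(z)/(1-z)$ is non-decreasing on $(0,1)$. Distinguishing $t\le1$ and $t\ge1$, these two monotonicity properties give
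\begin{equation}\label{Gz}
\min\{t,1-tz\}\le G_z(t)\le\max\Big\{t,\frac1{1-z}\Big\}\,,\qquad z\in(0,1)\,,\quad t>0\,.
\end{equation}
By \eqref{conv}, $f(z)/G(z)=\int_0^\infty ya(y)f(y)G_z(1/y)\dd y$. For $z\le1/2$ the integrand is at most $\max\{1,2y\}a(y)f(y)$. This function is integrable because $af$ is bounded near zero and $M_1(af)<\infty$. Fatou's lemma, applied in both directions, now gives \eqref{two}. If $G_z(t)\to t^\rho$, then $\rho\in[0,1]$ by \eqref{Gz}, and the equivalent follows by dominated convergence.
\end{proof}

If $h\in L_1(0,1)$, then $G(z)\sim(\|h\|_{L_1}-1)z$. If $H$ is regularly varying with index $\rho\in[0,1]$, then so is $G$, by Karamata's theorem \cite[Section~1.5]{BGT}. Hence Proposition~\ref{Prop31} contains \cite[Theorem~1.2~(b)]{LW2}.

\subsection{Small Size Behavior: Necessity of Regular Variation}

We use the following theorem of Deny \cite{Deny}, see also \cite{LR}. \emph{Let $\nu$ be a finite positive measure on $\mathbb R$ with full support. Every continuous function $u\ge0$ satisfying $u(v)=\int u(v-\xi)\,\nu(\mathrm d\xi)$ for all $v\in\mathbb R$ is a linear combination, with nonnegative coefficients, of the exponentials $e^{\rho v}$ for which $\int e^{-\rho\xi}\,\nu(\mathrm d\xi)=1$.} By strict convexity there are at most two such $\rho\in\mathbb R$.

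\begin{proposition}\label{Prop32}
If $f/G$ has a limit at zero, then $G$ is regularly varying at zero.
\end{proposition}

\begin{proof}
Denote the limit by $\Lambda$. It belongs to $(0,\infty)$ by \eqref{two}. The function $G_z$ is concave on $(0,1/z)$ and satisfies \eqref{Gz}. Thus any sequence $z_n\to0$ has a subsequence along which $G_{z_n}$ converges locally uniformly on $(0,\infty)$ to a positive continuous function $g$ with $g(1)=1$. We evaluate \eqref{conv} at $tz_n$, divide by $G(z_n)$, and use dominated convergence to get
\[
\Lambda g(t)=\int_0^\infty ya(y)f(y)\,g\Big(\frac ty\Big)\dd y\,,\qquad t>0\,.
\]
By Deny's theorem in the variable $v=\ln t$, the function $g$ is a convex combination of the powers $t^\rho$ with $\rho$ in $\mathcal R:=\{\rho\in\mathbb R: M_{1-\rho}(af)=\Lambda\}$. This set has at most two elements.

Put $R(z):=G(z/2)/G(z)$, a bounded continuous function on $(0,1/2]$. If $G_{z_n}\to g$, then $R(tz_n)\to R_g(t):=g(t/2)/g(t)$ locally uniformly in $t>0$. Either $g(t)=t^\rho$ and $R_g\equiv2^{-\rho}$, or $g$ involves two different powers and $R_g$ is strictly decreasing.

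Suppose that $R$ has no limit at zero. Choose $c<c'$ strictly between its lower and upper limits, with $c\ne2^{-\rho}$ for all $\rho\in\mathcal R$. By continuity there are $z_n<z_n'$ tending to zero with $R(z_n)=c$, $R(z_n')=c'$, and $R\ge c$ on $[z_n,z_n']$. Along a subsequence, $G_{z_n}\to g$ and $z_n'/z_n\to t_*\in[1,\infty]$. Since $R_g(1)=c$, the function $R_g$ is strictly decreasing. If $t_*<\infty$, then $c'=R_g(t_*)\le c$. If $t_*=\infty$, then $c\le R_g(2)<c$. Both are impossible.

Hence $R(z)$ tends to a limit $L$. Every cluster point $g$ then satisfies $R_g\equiv L$, so it is the power $t^\rho$ with $2^{-\rho}=L$. Thus $G_z(t)\to t^\rho$ as $z\to0$.
\end{proof}

Propositions~\ref{Prop31} and~\ref{Prop32} prove Theorem~\ref{Thm1}~(b). The ratio $f/G$ can indeed fail to converge.

\begin{example}
The function $H(z)=\sqrt z\,(1+\frac14\sin\ln z)$ is increasing with $H(1)=1$, so it comes from a positive kernel $h$ satisfying \eqref{SS}. One finds
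\[
G(z)=\sqrt z\,\Big(2+\frac{\sin\ln z}{10}+\frac{\cos\ln z}5\Big)-\frac{11}5z\,,
\]
which is not regularly varying. For every rate $a$, the function $f$ is therefore of exact order $\sqrt z$ at zero, but $f/G$ has no limit.
\end{example}

\section{Large Size Behavior}\label{Sec4}

Let $x_0\ge1$. A positive function $p\in C^1([x_0,\infty))$ is called \emph{admissible} if $p$ and $s(x):=xp(x)$ satisfy
\begin{equation}\label{adm}
\liminf_{x\to\infty}p>0\,,\qquad \lim_{x\to\infty}\frac{s'}{sp}=0\,,\qquad \int_{x_0}^\infty\Big(\frac{s'}s\Big)^2\frac{\mathrm dx}p<\infty\,,\qquad \liminf_{x\to\infty}\frac{xs'}s>0\,.
\end{equation}
For $p=\sqrt a$ we have $s'/s=1/x+a'/(2a)$, so \eqref{A1} and \eqref{A2} imply that $\sqrt a$ is admissible for $x_0$ large. The following theorem applies to any admissible approximate root of \eqref{DR}.

\begin{theorem}\label{Thm41}
Assume \eqref{Dini}. Let $p$ be admissible with $p(x)^2\sim a(x)$ as $x\to\infty$, and suppose that the residual
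\[
r(x):=\frac{a(x)\big(1-k(x,s(x))\big)}{p(x)^2}-1
\]
satisfies
\begin{equation}\label{res}
\int_{x_0}^\infty p\,|r|\,\big(|r|+\beta(s)\big)\dd x<\infty\,.
\end{equation}
Then there is $C\in(0,\infty)$ such that, as $x\to\infty$,
\[
f'(x)\sim-p(x)f(x)\,,\qquad f(x)\sim\frac C{\sqrt{p(x)}}\exp\Big(-\int_{x_0}^xp(y)\Big[1+\frac{r(y)}2\Big]\dd y\Big)\,.
\]
\end{theorem}

The proof has two parts. We first find the logarithmic derivative of $f$. This shows that $J_w\sim2zpfw$ for test functions with $w'\sim pw$. We then construct such a $w$ for which $J_w$ converges.

The assumptions of Theorem~\ref{Thm41} are in force in Subsections~\ref{Sec41} and~\ref{Sec42}. We set
\[
T(x):=\int_{x_0}^xp(y)\dd y\,,\qquad q:=\frac{(\ln(x^2p))'}p=\frac{p'}{p^2}+\frac2{xp}=\frac{s'}{sp}+\frac1s\,.
\]
By \eqref{adm} and Lemma~\ref{Lem22}~(i), $s$ and $T$ tend to infinity, while $q$, $p'/p^2$, and $r$ tend to zero. Also,
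\begin{equation}\label{q}
0<\frac{s'}s\le pq\le C\,\frac{s'}s\quad\text{for large }x\,,\qquad\text{and}\qquad\int_{x_0}^\infty pq^2\dd x<\infty\,.
\end{equation}
Since $T'=s/x$, for each $m>0$ there is $z_m\ge x_0$ such that
\begin{equation}\label{Tm}
\Big(\frac yx\Big)^m\le e^{(T(y)-T(x))/2}\,,\qquad z_m\le x\le y\,.
\end{equation}

\subsection{The Logarithmic Derivative}\label{Sec41}

We start by showing that $af$ decays beyond $z$ on the scale $1/p(z)$.

\begin{lemma}\label{Lem42}
For all sufficiently large $z$,
\[
\int_z^\infty ya(y)f(y)\,e^{(T(y)-T(z))/2}\dd y\le26\,zp(z)f(z)\,.
\]
\end{lemma}

\begin{proof}
Fix $m$ with $\omega(m)\le1/8$. Let $z\ge z_m$ be so large that $p^2(1/4+q/2)\le3a/8$ on $[z,\infty)$. Put $\tau(y):=T(y)-T(z)$, and define $w:=e^{\tau/2}-1$ on $[z,\infty)$ and $w:=0$ on $(0,z)$. For $y\ge z$, \eqref{Tm} gives
\[
\int_0^yw(x)\,\pi_y(\mathrm dx)\le e^{\tau(y)/2}\int_z^y\Big(\frac xy\Big)^m\pi_y(\mathrm dx)\le\frac18e^{\tau(y)/2}\,.
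\]
Therefore, on $[z,\infty)$,
\[
\cA w\le p^2\Big(\frac14+\frac q2\Big)e^{\tau/2}-a\big(e^{\tau/2}-1\big)+\frac a8e^{\tau/2}\le a\Big(1-\frac12e^{\tau/2}\Big)\le a\Big(\mathbf 1_{\{\tau\le3\}}-\frac14e^{\tau/2}\Big)\,,
\]
where we used $e^{3/2}\ge4$. As $w$ is non-decreasing, \eqref{Jpos} shows that $J_w\ge0$ on $[z,\infty)$, and $J_w(z)=zp(z)f(z)/2$. We integrate $J_w'=yf\cA w$ over $(z,Z)$ and let $Z\to\infty$ to find
\[
\frac14\int_z^\infty yaf\,e^{\tau/2}\dd y\le\frac12zp(z)f(z)+\int_{\{0\le\tau\le3\}}yaf\dd y\,.
\]
Since $(\ln(y^2p))'=q\tau'$ with $q\to0$, and since $a\sim p^2$, we have $y^2a(y)\le2z^2p(z)p(y)$ on $\{0\le\tau\le3\}$ if $z$ is large. Moreover, $f(y)\le yf(z)/z$ there by Lemma~\ref{Lem21}~(ii). The last integral is thus at most $6zp(z)f(z)$.
\end{proof}

Together with \eqref{Tm}, the lemma shows that for each $m>0$ and all sufficiently large $z$,
\begin{equation}\label{tight}
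\int_z^\infty\Big(\frac yz\Big)^{m+1}a(y)f(y)\dd y\le26\,p(z)f(z)\,.
\end{equation}

\begin{lemma}\label{Lem43}
There holds $f'(z)\sim-p(z)f(z)$ as $z\to\infty$.
\end{lemma}

\begin{proof}
Multiply \eqref{SFD} by $V(x):=e^{T(z)-T(x)}$ and integrate by parts twice over $(z,\infty)$. The boundary terms at infinity vanish by Lemma~\ref{Lem21}~(ii), because $(\ln p)'=o(T')$ implies $pV\to0$. We obtain
\[
f'(z)+p(z)f(z)=\int_z^\infty(p^2-p'-a)fV\dd x+\int_z^\infty a(y)f(y)\int_z^yb(x,y)V(x)\dd x\dd y\,.
\]
As $V\le1$ and $p^2-p'-a=o(a)$, the first term on the right is $o(p(z)f(z))$ by \eqref{tight}. For the second term we use that, for any $m>0$,
\[
\int_z^yb(x,y)\dd x=\int_z^y\frac yx\,\pi_y(\mathrm dx)\le\Big(\frac yz\Big)^{m+1}\omega(m)\,.
\]
By \eqref{tight}, $\limsup_{z\to\infty}|1+f'/(pf)|\le26\,\omega(m)$. We conclude by letting $m\to\infty$.
\end{proof}

\subsection{An Approximate Dual Solution}\label{Sec42}

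The next lemma reduces Theorem~\ref{Thm41} to the construction of a test function.

\begin{lemma}\label{Lem44}
Let $x_1\ge x_0$, and let $w$ be a test function on $[x_1,\infty)$ which is positive there and vanishes on $(0,x_1)$. Assume that $w'\sim pw$ at infinity and that
\begin{equation}\label{defect}
\int_{x_1}^\infty\frac{|\cA w|}{pw}\dd x<\infty\,.
\end{equation}
Then $zp(z)f(z)w(z)$ has a limit in $(0,\infty)$ as $z\to\infty$.
\end{lemma}

\begin{proof}
Let $m>0$. Since $xw'/w\to\infty$, the function $x^{-m}w(x)$ is eventually increasing and tends to infinity. For large $z$ we thus have $w(x)\le(x/z)^mw(z)$ for all $x\in(0,z)$, and \eqref{tight} gives
\[
0\le N_w(z)\le\omega(m)w(z)\int_z^\infty ya(y)f(y)\Big(\frac yz\Big)^m\dd y\le26\,\omega(m)\,zp(z)f(z)w(z)\,.
\]
As $m$ is arbitrary, $N_w=o(zpfw)$. By Lemma~\ref{Lem43} and $zp\to\infty$, both $zfw'$ and $(f-zf')w$ are equivalent to $zpfw$. Hence $J_w\sim2zpfw$. In particular $J_w$ is eventually positive, and $|J_w'|/J_w\le|\cA w|/(pw)$ for large $z$ by Lemma~\ref{Lem21}~(i). Thus $\ln J_w$ has a finite limit.
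\end{proof}

Set $\eta:=|r|+q$. We fix $x_1\ge x_0$ such that \eqref{q} holds on $[x_1,\infty)$, together with
\[
\eta\le\frac18\,,\qquad s\ge2\,,\qquad a\le2p^2\,.
\]
For $y\ge x_1$ we define
\begin{equation}\label{w}
\varepsilon(y):=\int_{x_1}^ye^{-2(T(y)-T(x))}(r-q)(x)\,p(x)\dd x\,,\qquad w(y):=\exp\Big(\int_{x_1}^yp\,(1+\varepsilon)\dd x\Big)\,,
\end{equation}
and we put $w:=0$ on $(0,x_1)$. Then $\varepsilon$ is locally absolutely continuous, $|\varepsilon|\le1/16$, $\varepsilon\to0$ at infinity, and
\begin{equation}\label{eps}
\varepsilon'+2p\varepsilon=p\,(r-q)\,.
\end{equation}
In particular, $w$ is a test function on $[x_1,\infty)$ with $w'\sim pw$.

\begin{lemma}\label{Lem45}
The function $w$ defined in \eqref{w} satisfies \eqref{defect}.
\end{lemma}

\begin{proof}
For $y\ge x_1$ let
\[
D(y):=\int_0^y\Big[\frac{w(x)}{w(y)}-\Big(\frac xy\Big)^{s(y)}\Big]\pi_y(\mathrm dx)\,.
\]
Using the definitions of $q$ and $r$, and then \eqref{eps}, we compute
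\[
\frac{\cA w}w=p^2(1+\varepsilon)^2+p^2q(1+\varepsilon)+p\varepsilon'-p^2(1+r)+aD=p^2(\varepsilon^2+q\varepsilon)+aD\,.
\]
In the variable $t=T(x)$, $\varepsilon$ is the convolution of $(r-q)\mathbf 1_{[x_1,\infty)}$ with $e^{-2t}\mathbf 1_{\{t>0\}}$. Young's inequality, \eqref{res}, and \eqref{q} give
\[
\int_{x_1}^\infty p\varepsilon^2\dd x\le\frac14\int_{x_1}^\infty p(r-q)^2\dd x<\infty\,.
\]
Hence $p(\varepsilon^2+q\varepsilon)$ is integrable. Since $a\le2p^2$, it remains to show that $p|D|$ is integrable.

\emph{Step 1: a pointwise bound on $D$.} Introduce
\[
E(y):=\int_{x_1}^ye^{-(T(y)-T(x))/4}\,\eta(x)p(x)\dd x\,.
\]
Then $|\varepsilon|\le E$ and $e^{T/4}E$ is non-decreasing. Fix $x_1\le x<y$ and write
\[
\tau:=T(y)-T(x)\,,\qquad A:=\ln\frac{w(y)}{w(x)}\,,\qquad B:=s(y)\ln\frac yx\,,\qquad L:=\ln\frac{s(y)}{s(x)}\,.
\]
On $[x,y]$ we have $|\varepsilon|\le\min\{1/8,e^{\tau/4}E(y)\}$. Consequently,
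\[
A\ge\frac78\,\tau\,,\qquad|A-\tau|\le\tau e^{\tau/4}E(y)\,.
\]
By \eqref{q}, $0\le L\le\int_x^yp\eta\le\min\{\tau/8,e^{\tau/4}E(y)\}$. As $\tau=\int_x^ys(\xi)\dd\xi/\xi$ and $s$ is increasing,
\begin{equation}\label{B}
\tau\le B\le\tau e^L\le\tau e^{\tau/8}\,,\qquad B-\tau\le\tau Le^L\le\tau e^{3\tau/8}E(y)\,.
\end{equation}
It follows that
\[
|e^{-A}-e^{-B}|\le|A-B|\,e^{-7\tau/8}\le2\tau e^{-\tau/2}E(y)\,.
\]
On the other hand, \eqref{B} gives $\psi(B)\ge\tau(1+\tau)^{-2}e^{-\tau/4}$. Since $(1+\tau)^2e^{-\tau/4}$ is bounded, we get $|e^{-A}-e^{-B}|\le C\psi(B)E(y)$ with an absolute constant $C$. We integrate this inequality over $[x_1,y)$ against $\pi_y$ and recall that $w=0$ on $(0,x_1)$. The result is
\begin{equation}\label{D}
|D(y)|\le C\beta(s(y))E(y)+\Big(\frac{x_1}y\Big)^{s(y)}\,.
\end{equation}

\emph{Step 2: integration.} For $y\ge2x_1$, the inequality $s\ge2$ implies
\[
p(y)\Big(\frac{x_1}y\Big)^{s(y)}\le s(y)2^{-s(y)/2}\,\frac{x_1}{y^2}\le\frac C{y^2}\,,
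\]
which is integrable. Next, \eqref{betamon} and $L\le\tau/8$ give $\beta(s(y))\le e^{\tau/8}\beta(s(x))$ for $x_1\le x<y$. By Tonelli's theorem and \eqref{q},
\begin{align*}
\int_{x_1}^\infty p\,\beta(s)E\dd y&\le8\int_{x_1}^\infty p\,\eta\,\beta(s)\dd x\\
&\le8\int_{x_1}^\infty p\,|r|\,\beta(s)\dd x+C\int_{s(x_1)}^\infty\frac{\beta(m)}m\dd m\,.
\end{align*}
The right-hand side is finite by \eqref{res} and \eqref{Dini}. In view of \eqref{D}, $p|D|$ is integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm41}]
The first assertion is Lemma~\ref{Lem43}. By \eqref{eps} and $pq=(\ln(x^2p))'$,
\[
\ln w(x)=\int_{x_1}^xp\,\Big(1+\frac r2\Big)\dd y-\frac12\ln\big(x^2p(x)\big)-\frac{\varepsilon(x)}2+\text{const}\,.
\]
Hence $xpw\sim C\sqrt p\,\exp\big(\int_{x_0}^xp(1+r/2)\big)$, and Lemmas~\ref{Lem44} and~\ref{Lem45} complete the proof.
\end{proof}

\subsection{Choice of the Decay Rate}\label{Sec43}

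We now apply Theorem~\ref{Thm41} with two different functions $p$. Put $S(x):=x\sqrt{a(x)}$.

\begin{proof}[Proof of \eqref{main}]
The function $\phi:=1-k$ is continuous on $[0,\infty)$, smooth on $(0,\infty)$, increasing, and concave, with $\phi(0)=0$ and $\phi(\infty)=1$. Thus $0\le m\phi'(m)\le\phi(m)$, and $m\phi'(m)\le2(\phi(m)-\phi(m/2))\to0$ as $m\to\infty$. The function $\Psi(m):=m/\sqrt{\phi(m)}$ therefore satisfies
\[
\frac12\le\frac{m\Psi'(m)}{\Psi(m)}\le1\,,\qquad\lim_{m\to\infty}\frac{m\Psi'(m)}{\Psi(m)}=1\,,
\]
and is an increasing diffeomorphism of $(0,\infty)$. With $s=xp$, equation \eqref{DR} reads $\Psi(s)=S$. It thus has a unique positive root, and $p\le\sqrt a$. Moreover, $p$ is $C^1$ near infinity and
\begin{equation}\label{sS}
s\sim S\,,\qquad\frac{s'}s\sim\frac{S'}S\qquad\text{as }x\to\infty\,.
\end{equation}
Since $\sqrt a$ is admissible, \eqref{sS} shows that $p$ is admissible and $p^2\sim a$. Finally, $r\equiv0$, and \eqref{Dini} holds by Lemma~\ref{Lem22}~(ii). Theorem~\ref{Thm41} gives \eqref{main}.
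\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Take $p=\sqrt a$, so that $s=S$ and $r(x)=-k(x,S(x))$. By \eqref{adm}, $p=S/x\le CS'$ on $[x_0,\infty)$ if $x_0$ is large. The integral in \eqref{res} is then at most $C\int_0^\infty\omega(\omega+\beta)\dd m$. Lemma~\ref{Lem22}~(iii) shows that this is finite and that \eqref{Dini} holds, so Theorem~\ref{Thm41} applies. If $\omega(m)\le\chi/m$ for large $m$, then $0\le\sqrt{a(y)}\,k(y,S(y))\le\chi/y$ for large $y$, which gives the last assertion.
\end{proof}

\section{Explicit Formulas}\label{Sec5}

In this section we assume \eqref{PL} and \eqref{SS}. We keep the notation $\phi=1-k$, $\Psi$, $p$, and $s$ from the proof of \eqref{main}; now $S(x)=\sqrt\fa x^\alpha$. We first compute the constant, which completes the proof of Theorem~\ref{Thm1}.

\begin{proposition}\label{Prop51}
The constant in \eqref{main} is
\begin{equation}\label{Cinf}
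C_\infty=\frac{\sqrt\pi\,(2\alpha)^{3/2}}{\Gamma\big(\frac1\alpha\big)\Gamma\big(\frac3{2\alpha}\big)}\Big(\frac{\sqrt\fa}{2\alpha}\Big)^{5/(2\alpha)}\lim_{n\to\infty}\frac{\exp\big(\frac1{2\alpha}\int_0^{2\alpha n}\ln\phi(m)\dd m\big)}{\prod_{j=0}^{n-1}\phi(2+2\alpha j)}\,.
\end{equation}
\end{proposition}

\begin{proof}
We evaluate $M_{1+2\alpha n}(f)$ in two ways. For $w(x)=x^m$ with $m\ge2$,
\[
\cA w(x)=m(m+1)x^{m-2}-\fa\phi(m)x^{m+\gamma}\,,
\]
and $J_w$ tends to zero at $0$ and at $\infty$ by \eqref{Jpos} and \eqref{main}. Lemma~\ref{Lem21}~(i) yields
\[
\fa\,\phi(m)M_{m-1+2\alpha}(f)=m(m+1)M_{m-1}(f)\,.
\]
We iterate this identity with $m=2+2\alpha j$, starting from $M_1(f)=1$. With $N:=2\alpha n$, Stirling's formula gives, as $n\to\infty$,
\begin{equation}\label{mom1}
M_{1+N}(f)\sim\frac{2\pi\,n^{5/(2\alpha)-1}}{\Gamma\big(\frac1\alpha\big)\Gamma\big(\frac3{2\alpha}\big)}\Big(\frac N{e\sqrt\fa}\Big)^{2n}\prod_{j=0}^{n-1}\frac1{\phi(2+2\alpha j)}\,.
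\end{equation}

Next let $U(v):=\int_0^{e^v}p(y)\dd y$ and $R:=N+2-\gamma/4=N+(5-\alpha)/2$. Then
\[
M_{1+N}(f)=\int_{\mathbb R}F(v)e^{Rv-U(v)}\dd v\,,\qquad F(v):=e^{\gamma v/4+U(v)}f(e^v)\,.
\]
The function $F$ is bounded and tends to $C_\infty\fa^{-1/4}$ as $v\to\infty$. The function $U$ is convex with $U'(v)=s(e^v)$, and $U''\sim\alpha U'$ at $+\infty$ by \eqref{sS}. Define $v_R$ by $U'(v_R)=R$, that is, $\alpha v_R=\ln(\Psi(R)/\sqrt\fa)$. For $v=v_R+\xi/\sqrt{\alpha R}$ and $R\to\infty$,
\[
U(v)-U(v_R)-R(v-v_R)\longrightarrow\frac{\xi^2}2
\]
locally uniformly in $\xi$. By convexity, the left-hand side is at least $|\xi|/4$ for $|\xi|\ge1$ and large $R$. Dominated convergence gives
\[
M_{1+N}(f)\sim C_\infty\fa^{-1/4}\sqrt{\frac{2\pi}{\alpha R}}\;e^{Rv_R-U(v_R)}\,.
\]
As a function of $R>0$, the exponent has derivative $v_R$ and tends to zero as $R\to0$. Hence
\[
Rv_R-U(v_R)=\frac R\alpha\ln\frac R{e\sqrt\fa}-\frac1{2\alpha}\int_0^R\ln\phi(m)\dd m\,.
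\]
Since $\ln\phi\to0$ at infinity, we arrive at
\begin{equation}\label{mom2}
M_{1+N}(f)\sim\frac{2\sqrt\pi\,C_\infty}{(2\alpha)^{3/2}\,n}\Big(\frac N{\sqrt\fa}\Big)^{5/(2\alpha)}\Big(\frac N{e\sqrt\fa}\Big)^{2n}\exp\Big(-\frac1{2\alpha}\int_0^N\ln\phi(m)\dd m\Big)\,.
\end{equation}
Comparing \eqref{mom1} and \eqref{mom2} shows that the limit in \eqref{Cinf} exists and proves the formula.
\end{proof}

For instance, if $a\equiv1$ and $h\equiv2$, then $\int_0^xp=x-1-\ln(x/2)+o(1)$ and \eqref{Cinf} gives $C_\infty=1/e$. This agrees with the exact solution $f(x)=xe^{-x}/2$.

We finally describe the factor left open in \eqref{LW}, namely
\[
\Pi(x):=x^{\gamma/4}e^{\sqrt\fa x^\alpha/\alpha}f(x)\,,\qquad\text{in terms of}\qquad K(x):=\frac1{2\alpha}\int_0^{\sqrt\fa x^\alpha}k(m)\dd m\,.
\]

\begin{proposition}\label{Prop52}
\begin{itemize}
\item[(i)] If $\int_0^1zh(z)|\ln z|^{-1}\dd z<\infty$, then $\Pi$ has a limit in $(0,\infty)$ at infinity. Otherwise $\ln\Pi(x)\sim K(x)\to\infty$.
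\item[(ii)] The function $\Pi e^{-K}$ has a limit in $(0,\infty)$ at infinity if and only if $k\in L_2(0,\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{main}, $\ln\Pi(x)-\int_0^x(\sqrt a-p)$ has a finite limit. By \eqref{DR}, \eqref{sS}, and $\sqrt a=S'/\alpha$,
\[
\sqrt a-p=\frac{S'}\alpha\Big(1-\sqrt{1-k(s)}\Big)\sim\frac{k(s)s'}{2\alpha}\,.
\]
Since $k$ is decreasing and $s\le S$, we have $(s/S)\int_0^Sk\le\int_0^sk\le\int_0^Sk$. Together with $\int_0^\infty k=\int_0^1zh(z)|\ln z|^{-1}\dd z$, this proves (i).

If $k\in L_2(0,\infty)$, the convergence in (ii) is Theorem~\ref{Thm2}. Conversely, $k(s)\ge k(S)$ and $1-\sqrt{1-u}\ge u/2+u^2/8$ for $u\in[0,1]$ give
\[
\sqrt a-p-K'\ge\frac{k(S)^2S'}{8\alpha}\,.
\]
Hence $\Pi e^{-K}\to\infty$ when $k\notin L_2(0,\infty)$.
\end{proof}

In particular, the lower bound in \eqref{LW} has the right order exactly when the integral in (i) converges. An upper bound with an algebraic factor holds exactly when $\int_0^mk=O(\ln m)$ as $m\to\infty$.

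\begin{example}
Suppose that $h(z)=h_1+O((1-z)^\theta)$ as $z\to1$ for some $h_1\ge0$ and $\theta\in(0,1]$. Then $k(m)=h_1/m+O(m^{-1-\theta})$, and Proposition~\ref{Prop52}~(ii) gives
\[
f(x)\sim C\,x^{h_1/2-\gamma/4}e^{-\sqrt\fa x^\alpha/\alpha}\,.
\]
The exponent $(\nu+2)/2$ in \eqref{Bessel} is thus half the value of $h$ at $z=1$.
\end{example}

\begin{example}
Let $h(z)=2/(\pi\sqrt{z(1-z)})$. Then
\[
k(m)=\frac2{\sqrt\pi}\,\frac{\Gamma(m+3/2)}{\Gamma(m+2)}=\frac2{\sqrt{\pi m}}+O(m^{-3/2})\,,
\]
which just fails to be square integrable. Substituting $s=S\sqrt{1-k(s)}$ into itself gives
\[
s=S-\sqrt{\frac S\pi}-\frac1\pi+O(S^{-1/2})\,.
\]
Inserting $p=s/x$ in \eqref{main}, we obtain \eqref{arcsine}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCG} D.~Balagu\'e, J.~A.~Ca\~nizo, and P.~Gabriel, \emph{Fine asymptotics of profiles and relaxation to equilibrium for growth-fragmentation equations with variable drift rates}, Kinet. Relat. Models, 6 (2013), pp.~219--243.

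\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie, and J.~L.~Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{Deny} J.~Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, S\'eminaire Brelot--Choquet--Deny, Th\'eorie du potentiel, 4 (1959--1960), exp.~5.

\bibitem{DS} D.~Drasin and D.~F.~Shea, \emph{Convolution inequalities, regular variation and exceptional sets}, J. Analyse Math., 29 (1976), pp.~232--293.

\bibitem{FJMOS} J.~Ferkinghoff-Borg, M.~H.~Jensen, J.~Mathiesen, P.~Olesen, and K.~Sneppen, \emph{Competition between diffusion and fragmentation: an important evolutionary process of nature}, Phys. Rev. Lett., 91 (2003), 266103.

\bibitem{Haas} B.~Haas, \emph{Precise asymptotics for the density and the upper tail of exponential functionals of subordinators}, arXiv:2106.08691.

\bibitem{HW} P.~Hartman and A.~Wintner, \emph{Asymptotic integrations of linear differential equations}, Amer. J. Math., 77 (1955), pp.~45--86.

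\bibitem{LR} K.-S.~Lau and C.~R.~Rao, \emph{Solution to the integrated Cauchy functional equation on the whole line}, Sankhy\=a Ser.~A, 46 (1984), pp.~311--318.

\bibitem{Lau} Ph.~Lauren\c{c}ot, \emph{Steady states for a fragmentation equation with size diffusion}, Banach Center Publ., 66 (2004), pp.~211--219.

\bibitem{LW1} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{The fragmentation equation with size diffusion: Well-posedness and long-term behavior}, arXiv:2104.14798.

\bibitem{LW2} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{The fragmentation equation with size diffusion: Small and large size behavior of stationary solutions}, arXiv:2105.10166.

\bibitem{MZ} K.~Maulik and B.~Zwart, \emph{Tail asymptotics for exponential functionals of L\'evy processes}, Stochastic Process. Appl., 116 (2006), pp.~156--177.

\bibitem{MS} M.~Minchev and M.~Savov, \emph{Asymptotics for densities of exponential functionals of subordinators}, arXiv:2104.05381.

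\end{thebibliography}
\end{document}
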